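# A short proof of the Guido–Isola theorem on singular traceability exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guido and Isola proved that the exponents $s$ for which a singular trace is finite and nonzero on $|a|^s$ form the interval between the Matuszewska indices of the compact operator $a$, and that this interval contains the Hausdorff dimension. Their proof rests on the eccentricity criterion of Albeverio, Guido, Ponosov and Scarlatti, and treats trace class and non trace class operators separately. We give a short, self-contained proof with neither feature. Sums of eigenvalues over *any* sequence of windows moving to infinity define a singular trace, once one takes a supremum over enlargements of the windows. The two index inequalities supply the two endpoints of suitable windows. The eccentricity criterion follows as a corollary.

## 1. Introduction

### The theorem

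Let $H$ be an infinite-dimensional Hilbert space. A *trace* is an additive, positively homogeneous map $\tau:B(H)_+\to[0,\infty]$ with $\tau(X^*X)=\tau(XX^*)$ for all $X\in B(H)$. It is *singular* if it vanishes on positive finite rank operators. A positive compact operator $T$ is *singularly traceable* if $0<\tau(T)<\infty$ for some singular trace $\tau$.

For compact $A$, let $\mu_0(A)\ge\mu_1(A)\ge\cdots$ be its singular values, and put $\mu_A(x)=\mu_{\lfloor x\rfloor}(A)$ for $x\ge0$. No power of a finite rank operator is singularly traceable, so let $a$ be compact of infinite rank. Put $f(t)=-\log\mu_a(e^t)$ and, for $h>0$,

$$
U(h)=\limsup_{t\to\infty}\big(f(t+h)-f(t)\big),\qquad
L(h)=\liminf_{t\to\infty}\big(f(t+h)-f(t)\big).
$$

As in [GI1], define four numbers in $[0,\infty]$ by

$$
\frac1{\underline\delta(a)}=\lim_{h\to\infty}\frac{U(h)}h,\qquad
\frac1{\overline\delta(a)}=\lim_{h\to\infty}\frac{L(h)}h,
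$$

$$
\frac1{\underline d(a)}=\limsup_{t\to\infty}\frac{f(t)}t,\qquad
\frac1{\overline d(a)}=\liminf_{t\to\infty}\frac{f(t)}t .
$$

The first two are the *Matuszewska indices*. The existence of the limits is checked in Step 1 below.

**Theorem 1** (Guido–Isola [GI1, Theorems 2.3, 2.7 and 1.4, Proposition 1.1]). *Let $a$ be a compact operator of infinite rank.*

1. *For $s\in(0,\infty)$, the operator $|a|^s$ is singularly traceable if and only if $\underline\delta(a)\le s\le\overline\delta(a)$.*
2. *We have $\underline\delta(a)\le\underline d(a)\le\overline d(a)\le\overline\delta(a)$. In particular, if $\overline d(a)$ is finite and nonzero, it is an exponent of singular traceability.*
3. *With $\inf\emptyset=\infty$ and $\sup\emptyset=0$,*

$$
\begin{aligned}
\overline d(a)&=\inf\{s>0:\operatorname{Tr}|a|^s<\infty\}\\
&=\inf\Big\{s>0:\int_0^x\mu_a^s=o(\log x)\Big\}
=\sup\Big\{s>0:\int_0^x\mu_a^s\neq O(\log x)\Big\}.
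\end{aligned}
$$

For a spectral triple $(\mathcal A,H,D)$, take $a=|D|^{-1}$. The last line is then the definition of the Hausdorff dimension of the triple, and part 3 identifies it with the abscissa of convergence of the zeta function. Part 1 is the substantial assertion. It determines the exponents $s$ that give a nontrivial Hausdorff–Besicovitch functional $b\mapsto\tau(b|D|^{-s})$.

### Earlier work

Dixmier [D] constructed singular traces from partial sums of eigenvalues, and Varga [V] studied their existence on principal ideals. Albeverio, Guido, Ponosov and Scarlatti [AGPS] obtained the general criterion. Put

$$
S(x)=\int_0^x\mu_T\quad\text{if }\operatorname{Tr}T=\infty,\qquad
S(x)=\int_x^\infty\mu_T\quad\text{if }\operatorname{Tr}T<\infty. \tag{1}
$$

Then $T$ is singularly traceable if and only if $\mu_T$ is *eccentric*, meaning that for some $\lambda>1$ the ratio $S(\lambda x)/S(x)$ has $1$ as a limit point as $x\to\infty$.

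The proof of part 1 in [GI1] quotes this criterion. It rewrites eccentricity as $\liminf x\mu_T(x)/S(x)=0$ and compares it with the indices by integral estimates and differential inequalities. Each stage has two cases, following (1). The shortest proof I know is the condensed version in [GI2, §2.1], which has the same structure and also quotes the criterion.

There are also general theories of the existence of traces:

- the description of commutator spaces by arithmetic means [DFWW], developed further in [W] and [KW];
- the Hahn–Banach construction of Sukochev and Zanin on symmetrically normed ideals [SZ], which uses theorems of Figiel–Kalton and Kalton–Sukochev;
- Pietsch's correspondence between traces and shift-invariant functionals, based on dyadic representations and applied to simply generated ideals in [P1, P2]. For these two papers I rely on the account in [LU].

Each of these first requires a structure theorem for traces.

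### What is new

The theorem is not new. The contribution is the proof of part 1, which rests on two observations.

- **Additivity needs no hypothesis.** In Dixmier-type constructions, a growth condition makes the failure of additivity negligible on a specified ideal. Formula (6) below is additive on all of $B(H)_+$ for any windows moving to infinity and any normalisation. There is no error term to estimate and no ideal to describe.
- **A bounded ratio is enough.** To make the trace finite and nonzero on $T$, we only need windows whose mass at most triples under a large enlargement. Their two endpoints can be chosen separately, one from each index inequality.

As a result, the proof uses no eccentricity, no distinction according to summability, no invariant mean and no structure theorem. Its only inputs are the spectral theorem for compact operators and a free ultrafilter.

Several ingredients are known. Inequality (4) is the one underlying Dixmier's construction. Its window form (5) belongs to the uniform submajorization of Kalton and Sukochev [KS2]; see [SZ, §3]. Sums of eigenvalues over intervals were used to construct traces in [W] and [KS1]. The direct sum identity in Step 4 is standard; see [SZ, §1]. Step 2 is similar in spirit to the Drasin–Shea theorem on Pólya peaks [DS], which we do not use. Parts 2 and 3 are elementary, and §3 only condenses their proofs in [GI1].

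## 2. The traceability interval

Replacing $a$ by $T=|a|^s$ multiplies $f$ by $s$, and so divides both Matuszewska indices by $s$. Part 1 is therefore the equivalence of (a) and (d) in the next theorem.

For positive compact $A$ and integers $0\le p\le q$, write

$$
W_A(p,q)=\int_{2^p}^{2^q}\mu_A=\sum_{2^p\le i<2^q}\mu_i(A).
$$

**Theorem 2.** *Let $T$ be positive and compact of infinite rank. Put $\mu=\mu_T$ and $R_N(x)=N\mu(Nx)/\mu(x)$. The following are equivalent.*

**(a)** $\underline\delta(T)\le1\le\overline\delta(T)$.

**(b)** *For every integer $N\ge2$,*
$$\liminf_{x\to\infty}R_N(x)\le1\le\limsup_{x\to\infty}R_N(x).$$

**(c)** *For every integer $n\ge1$ there are integers $q_n>p_n\ge n$ with*
$$W_T(p_n-n,\,q_n+n)\le3\,W_T(p_n,q_n).$$

**(d)** *$T$ is singularly traceable.*

### Step 1: (a) ⇔ (b)

This step only unwinds the definitions. Since $f$ is nondecreasing, splitting an increment into steps of length $k$ gives

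$$
U(h)\le\lceil h/k\rceil\,U(k),\qquad L(h)\ge\lfloor h/k\rfloor\,L(k)\qquad(h\ge k>0).
$$

Divide by $h$ and let $h\to\infty$. As in Fekete's lemma, the limits exist in $[0,\infty]$, and

$$
\lim_{h\to\infty}\frac{U(h)}h=\inf_{h>0}\frac{U(h)}h,\qquad
\lim_{h\to\infty}\frac{L(h)}h=\sup_{h>0}\frac{L(h)}h. \tag{2}
$$

So (a) holds if and only if $L(h)\le h\le U(h)$ for all $h=\log N$ with $N\ge2$ an integer. This is (b), because $\log R_N(e^t)=h-\big(f(t+h)-f(t)\big)$.

### Step 2: (b) ⇒ (c)

Fix $n$. Put $N=2^n$ and $b_j=\int_{N^j}^{N^{j+1}}\mu>0$. If $N^j\le x<N^{j+1}$ with $j\ge1$, monotonicity of $\mu$ gives

$$
N^{-2}b_{j+1}\le x\mu(x)\le N^2b_{j-1}.
$$

Apply this to $x$ and to $N^mx$, where $m=4n+3$:

$$
2^{-4n}\,\frac{b_{j+m+1}}{b_{j-1}}\le R_{N^m}(x)\le 2^{4n}\,\frac{b_{j+m-1}}{b_{j+1}}. \tag{3}
$$

If $b_{j-1}>2b_j$ for all large $j$, the right side of (3) is eventually at most $1/2$. If $b_{j+1}>2b_j$ for all large $j$, the left side is eventually at least $2$. Either would contradict (b) for the integer $N^m$.

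We can therefore choose $k\ge1$ with $b_{k-1}\le2b_k$, and then $l>k$ with $b_{l+1}\le2b_l$. It follows that

$$
b_{k-1}+b_k+\dots+b_l+b_{l+1}\le3\,(b_k+\dots+b_l).
$$

This is (c), with $p_n=nk$ and $q_n=n(l+1)$.

### Step 3: (c) ⇒ (d)

For positive compact $A$, put $\sigma_m(A)=\sum_{i<m}\mu_i(A)$. By Ky Fan's principle, this is the maximum of $\operatorname{Tr}(PA)$ over projections $P$ of rank at most $m$. Indeed, for orthonormal eigenvectors $e_i$ we have $\operatorname{Tr}(PA)=\sum_i\mu_i(A)\|Pe_i\|^2$, with weights in $[0,1]$ whose sum is at most $m$.

Hence, for positive compact $A$ and $B$,

$$
\sigma_m(A+B)\le\sigma_m(A)+\sigma_m(B)\le\sigma_{2m}(A+B). \tag{4}
$$

For the second inequality, test $A+B$ against $P\vee Q$, where $P$ and $Q$ are maximisers for $A$ and $B$. Subtracting the bounds (4) at $m=2^p$ from those at $m=2^q$ gives, for $p<q$,

$$
W_{A+B}(p+1,q)\le W_A(p,q)+W_B(p,q)\le W_{A+B}(p,q+1). \tag{5}
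$$

Fix a free ultrafilter $\omega$ on $\mathbb N$. Limits along $\omega$ exist in $[0,\infty]$ and preserve order, sums and positive multiples. For positive compact $A$ and integers $r\ge0$, define

$$
\tau_r(A)=\lim_{n\to\omega}\frac{W_A(p_n-r,\;q_n+r)}{W_T(p_n,q_n)},
\qquad
\tau(A)=\sup_{r\ge0}\tau_r(A). \tag{6}
$$

The quotient is defined for all $n\ge r$, and $\tau_r(A)$ is nondecreasing in $r$. For noncompact $A\ge0$, put $\tau(A)=\infty$.

*Additivity.* For positive compact $A,B$ and $r\ge1$, inequality (5) gives

$$
\tau_{r-1}(A+B)\le\tau_r(A)+\tau_r(B)\le\tau_{r+1}(A+B).
$$

Letting $r\to\infty$ gives $\tau(A+B)=\tau(A)+\tau(B)$. If one of two positive operators is noncompact, so is their sum, and both sides are infinite.

*Trace property.* Homogeneity is clear. The operators $X^*X$ and $XX^*$ are either both noncompact or both compact with the same singular values, so $\tau(X^*X)=\tau(XX^*)$.

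*Singularity.* If $A$ has finite rank and $r$ is fixed, the numerator in (6) vanishes for large $n$, because $p_n\to\infty$. So $\tau(A)=0$.

*The value at $T$.* For $A=T$ and $n\ge r$, the quotient in (6) lies in $[1,3]$ by (c). So $1\le\tau(T)\le3$.

### Step 4: (d) ⇒ (b)

Let $\tau$ be a singular trace with $0<\tau(T)<\infty$. It is monotone because it is additive. Also, $\tau(VBV^*)=\tau(B)$ whenever $B\ge0$ and $V^*V$ is the identity on the range of $B$, as one sees by taking $X=VB^{1/2}$.

For positive compact $A,B$ of infinite rank and $c>0$, it follows that

$$
\mu_A(x)\le c\,\mu_B(x)\ \text{ for all large }x
\quad\Longrightarrow\quad\tau(A)\le c\,\tau(B). \tag{7}
$$

Indeed, let $V$ be the partial isometry sending the $i$-th eigenvector of $B$ to the $i$-th eigenvector of $A$. Then $A\le c\,VBV^*+F$ for some positive $F$ of finite rank.

Now choose isometries $V_1,\dots,V_N$ of $H$ with orthogonal ranges, and put

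$$
T'=\frac1N\sum_{k=1}^NV_kTV_k^*.
$$

Then $\tau(T')=\tau(T)$ and $\mu_{T'}(Nx)=\mu(x)/N$, so $R_N(x)=\mu_T(Nx)/\mu_{T'}(Nx)$. If (b) failed for $N$, one of $\mu_T,\mu_{T'}$ would eventually be at most $c$ times the other, with $0<c<1$. Then (7) would give $\tau(T)\le c\,\tau(T)$, which is impossible.

This proves Theorem 2, and with it part 1 of Theorem 1. ∎

**Remark.** If one wants the domain of the trace to be exactly the two-sided ideal $\mathcal I$ generated by $T$, as in [GI1, Theorem 2.1], redefine $\tau$ to be $\infty$ outside $\mathcal I_+$. The result is still a singular trace, because $\mathcal I_+$ is a hereditary cone, $\mathcal I$ contains the finite rank operators, and $X^*X\in\mathcal I$ if and only if $XX^*\in\mathcal I$.

## 3. The Hausdorff dimension

*Proof of part 2 of Theorem 1.* Fix $h>0$. The quantity $(f(mh)-f(0))/m$ is the average of the increments $f(jh+h)-f(jh)$ for $0\le j<m$. Its limit points as $m\to\infty$ therefore lie in $[L(h),U(h)]$. Since $f$ is nondecreasing,

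$$
\frac{L(h)}h\le\liminf_{t\to\infty}\frac{f(t)}t\le\limsup_{t\to\infty}\frac{f(t)}t\le\frac{U(h)}h .
$$

Let $h\to\infty$ and take reciprocals. The last assertion of part 2 then follows from part 1. ∎

*Proof of part 3 of Theorem 1.* If $s>\overline d(a)$, choose $u$ with $s>u>\overline d(a)$. Then $\mu_a(x)\le x^{-1/u}$ for all large $x$, so $\operatorname{Tr}|a|^s=\int_0^\infty\mu_a^s<\infty$. In particular $\int_0^x\mu_a^s=o(\log x)$.

If $0<s<\overline d(a)$, choose $u$ with $s<u<\overline d(a)$. Then $\mu_a(x)\ge x^{-1/u}$ for arbitrarily large $x$. For those $x$,

$$
\int_0^x\mu_a^s\ge x\,\mu_a(x)^s\ge x^{1-s/u},
$$

so the integral is not $O(\log x)$. These two facts give all three formulas. ∎

The proof of Theorem 1 is complete.

## 4. The eccentricity criterion as a corollary

Nothing above depends on this section. It shows that the criterion quoted in the earlier proofs now follows from Theorem 2.

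**Corollary 3** ([AGPS]). *A positive compact operator $T$ of infinite rank is singularly traceable if and only if $\mu=\mu_T$ is eccentric.*

*Proof.* In both cases of (1), we have $|S(\lambda x)/S(x)-1|=S(x)^{-1}\int_x^{\lambda x}\mu$. For $1<\lambda<\lambda'$, monotonicity gives

$$
\int_x^{\lambda x}\mu\le\int_x^{\lambda'x}\mu\le\frac{\lambda'-1}{\lambda-1}\int_x^{\lambda x}\mu .
$$

So eccentricity does not depend on $\lambda$.

*Eccentricity implies (b).* Suppose (b) fails. Then there are $N\ge2$, $c>1$ and $x_0>0$ such that either $N\mu(Nx)\ge c\mu(x)$ for all $x\ge x_0$, or $N\mu(Nx)\le\mu(x)/c$ for all $x\ge x_0$. The integrals of $\mu$ over $[N^jx_0,N^{j+1}x_0]$ then grow or decay at least geometrically.

In the first case $\mu$ is not integrable, and integration gives $S(Nx)\ge cS(x)-O(1)$ with $S(x)\to\infty$. In the second case $\mu$ is integrable, and $S(Nx)\le S(x)/c$ for $x\ge x_0$. In neither case is $\mu$ eccentric.

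*Condition (c) implies eccentricity.* Suppose $\mu$ is not eccentric. Then there is $c>1$ such that, for all large $x$, we have $S(2x)\ge cS(x)$ if $\mu$ is not integrable, and $S(x)\ge cS(2x)$ if it is.

Fix an integer $r$ with $c^r>4$. Take $n\ge r$ large, and write $p=p_n$ and $q=q_n$. In the two cases respectively,

$$
W_T(q,q+r)\ge(c^r-1)S(2^q)>3\,W_T(p,q),
$$

$$
W_T(p-r,p)\ge(c^r-1)S(2^p)>3\,W_T(p,q).
$$

Both contradict (c). ∎

Steps 1 and 2 and this proof use only that $\mu$ is a positive nonincreasing function on $[0,\infty)$. They therefore also give the scalar statement [GI1, Theorem 1.9]: for such a function tending to zero and for $s>0$, the power $\mu^s$ is eccentric if and only if $\underline\delta(\mu)\le s\le\overline\delta(\mu)$.
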